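\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notn}[equation]{Notation}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}\newcommand{\E}{\mathbb E}\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}\newcommand{\K}{\mathbb K}\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}\newcommand{\OO}{\mathbb O}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\p}{\mathfrak p}
\newcommand{\ct}{c_{\mathrm{top}}}\newcommand{\hc}{\widehat c_{\mathrm{top}}}
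\newcommand{\Ab}{A^{\mathrm{base}}}\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Mres}{\mathbb M^{\mathrm{res}}}
\newcommand{\QDM}{\mathrm{QDM}_{\mathrm{amb}}}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Left cancellation in GKZ systems]{Left cancellation in GKZ systems and quantum $\mathcal D$-modules of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mann and Mignon presented the ambient quantum $\mathcal D$-module of a toric complete intersection by cancelling the top Chern class operator on the left in a GKZ ideal. They assumed that the line bundles are ample, that the anticanonical class is nef, and that the dimension is at least three. We prove that for arbitrary nef line bundles the resulting ideal is exactly the annihilator of the $I$-function in the ring of algebraic differential operators. The presentation follows with none of the three hypotheses, after completion when the anticanonical class is not nef. We give explicit generators of the ideal, and show that the generators conjectured by Mann and Mignon do not suffice. The cancellation theorem and the completed presentation extend to toric orbifolds and to big quantum cohomology.
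\end{abstract}

\subjclass{14N35, 14M25, 14F10, 33C70}
\keywords{Quantum differential modules, GKZ systems, mirror symmetry, toric orbifolds}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Givental's work \cite{Giv98}, genus zero mirror symmetry is often stated as an identification of the quantum $\mathcal D$-module of a variety with a hypergeometric system. For toric manifolds and orbifolds this is a system of Gelfand--Kapranov--Zelevinsky (GKZ) type. After completion, the identification needs no positivity assumption: see Iritani \cite{Iri08} and Coates--Corti--Iritani--Tseng \cite{CCIT20}.

For a complete intersection the GKZ system has too few equations. Let $X$ be a smooth projective toric variety with nef line bundles $L_1,\dots,L_k$. Let $\iota:Z\hookrightarrow X$ be cut out by a generic section of $\mathcal E=\bigoplus L_i$. The classes restricted from $X$ carry the ambient quantum $\mathcal D$-module $\QDM(Z)$. Put
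\[
\D=\C[q_1^{\pm1},\dots,q_r^{\pm1},z]\langle\theta_1,\dots,\theta_r\rangle,\qquad \theta_a=zq_a\partial_{q_a},\quad r=\dim H^2(X).
\]
A divisor class $D$ defines a linear form $\widehat D$ in the $\theta_a$. Let $\G\subset\D$ be the GKZ ideal of $(X,\mathcal E)$. In examples, the missing equations were found by factorising elements of $\G$ (see Hosono--Lian--Yau \cite{HLY}), and Cox and Katz asked for a general rule \cite[pp.~94--95, 101]{CK}. Mann and Mignon introduced the left ideal
\[
(\G:\hc)=\langle P\in\D\mid \hc P\in\G\rangle,\qquad \hc=\widehat L_1\cdots\widehat L_k .
\]
They proved in \cite[Theorem 1.1]{MM} that it presents $\QDM(Z)$ near the large radius limit under three hypotheses: the $L_i$ are ample, $\dim Z\ge3$, and $-K_X-\sum L_i$ is nef.

Reichelt and Sevenheck then described $\QDM(Z)$ as the image of a morphism between two GKZ systems, and related it to intersection cohomology. They cancel products of arbitrarily many shifts of $\hc$. Many of their intermediate results allow nef bundles, but their theorems on $\QDM(Z)$ assume the $L_i$ ample and $-K_X-\sum L_i$ nef (\cite[Theorem 6.13]{RS17}, \cite[Theorem 6.6]{RS20}). Descriptions as an image were also obtained by Iritani for Calabi--Yau hypersurfaces in toric orbifolds \cite{Iri11}, and through quantum Serre duality in \cite{IMM,Sho}. They do not say whether cancelling $\hc$ once produces all the equations. Our first result says that it always does.

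\begin{thm}[See Theorems \ref{thm:cancel} and \ref{thm:iso}]\label{thm:A}
Let $L_1,\dots,L_k$ be nef line bundles on a smooth projective toric variety $X$, with $Z\neq\varnothing$. Let $I$ be Givental's $I$-function of $(X,\mathcal E)$.
\begin{enumerate}
\item The ideal $(\G:\hc)$ is the annihilator of $\iota^*I$ in $\D$.
\item If $-K_X-\sum L_i$ is nef, then for $q$ near the large radius limit and all $z\in\C$, the module $\D/(\G:\hc)$ is isomorphic to the pull-back of $\QDM(Z)$ by the mirror map.
\item With no condition on $-K_X-\sum L_i$, the same isomorphism holds after completion at the large radius limit, for the generalised mirror map.
\end{enumerate}
\end{thm}

Part (1) is an equality of algebraic ideals, so it also holds along the discriminant and along $z=0$. To our knowledge this is new even for ample bundles. The completion in (3) cannot be omitted, and if the $L_i$ are not nef then $\QDM(Z)$ need not exist (\S\ref{ss:sharp}).

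The ideal can be written down. Let $b_\rho$ be the generators of the rays of the fan $\Sigma$, and $D_\rho$ the toric divisors. For $B\subset\Sigma(1)$ write $\sum_{\rho\in B}b_\rho=\sum_\rho a^B_\rho b_\rho$, where $a^B\in\N^{\Sigma(1)}$ is supported by a cone. The left side minus the right side is a relation among the $b_\rho$, which defines a class $d_B$ in the Mori cone. Put
\[
m_B=\prod_{\rho\in B}\widehat D_\rho\prod_{i:\,L_i\cdot d_B=0}\widehat L_i,\qquad
\Theta_B=q^{d_B}\prod_{\rho}\prod_{\nu=0}^{a^B_\rho-1}(\widehat D_\rho-\nu z)\prod_{i=1}^k\prod_{\nu=1}^{L_i\cdot d_B-1}(\widehat L_i+\nu z).
\]
Empty products are $1$. In particular $m_\varnothing=\hc$ and $\Theta_\varnothing=1$.

\begin{thm}[See \S\ref{ss:gen}]\label{thm:B}
Under the hypotheses of Theorem \ref{thm:A}, the ideal $(\G:\hc)$ is generated by $\G$ and the operators $\sum_Bf_B\Theta_B$, where $(f_B)$ runs through any generating set of the relations $\sum_Bf_Bm_B=0$ in the commutative ring $\C[\theta_1,\dots,\theta_r]$.
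\end{thm}

Mann and Mignon conjectured that it is enough to cancel $\hc$ in combinations of two primitive GKZ operators \cite[Remark 6.2]{MM}. This is false, and it stays false if two is replaced by any fixed number (Proposition \ref{prop:pairs}).

We prove Theorem \ref{thm:A} in a wider setting, where $\D/\G$ is replaced by the better behaved GKZ module $\M$ of \cite{BHo,Iri11}.

\begin{thm}[See Theorems \ref{thm:cancel} and \ref{thm:iso}]\label{thm:C}
Let $X$ be a projective toric orbifold, given by an extended stacky fan whose vectors generate the lattice. Let the $L_i$ be nef line bundles on its coarse space, with $Z\ne\varnothing$. The quotient of $\M$ by the submodule generated by $\ker\hc$ is the module spanned by the hypergeometric series of $Z$. Its completion is the pull-back of $\QDM(Z)$ by the generalised mirror map.
\end{thm}

For a large extension this pull-back covers the big ambient quantum $\mathcal D$-module (Remark \ref{rem:big}). Once $z$ is inverted, $\M$ is always the ordinary GKZ module (Proposition \ref{prop:cyclic}).

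The proof has three steps.
\begin{enumerate}
\item We write $\M=W^\circ/\m W^\circ$. Here $W$ is a module spanned by the lattice points of a cone, $W^\circ$ corresponds to the interior, and $\m$ is the ideal of linear relations. The idea of comparing $W^\circ$ with $W$ comes from \cite{Iri11,RS17}. We show that each face of the cone gives a free module, by the method of Kouchnirenko and Adolphson \cite{Kou,Ado}.
\item We cover $W$ by polynomial rings, and split this covering compatibly with all the faces. The splitting argument is borrowed from the theory of sheaves on fans \cite{BBFK,BL}, which was applied to lattice points of cones in \cite{BM,Kar}. It reduces the kernel of $\M\to W/\m W$ to commutative syzygies, each of which is killed by a single $\hc$.
\item We identify this kernel with the module of relations among the hypergeometric series. A second use of the splitting computes the fibre of the quotient at $q=0$.
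\end{enumerate}

Section \ref{s:data} fixes the toric data and recalls the ambient quantum $\mathcal D$-module. Section \ref{s:W} studies $W$; its main result is Theorem \ref{thm:W}. Section \ref{s:GKZ} proves the cancellation theorem and Theorem \ref{thm:B}. Section \ref{s:iso} contains the comparison with quantum cohomology, and Section \ref{s:ex} the examples.

\begin{notn}
Cohomology has complex coefficients and is graded by half the usual degree. A line bundle and its first Chern class have the same name. We assume throughout that $k\geq1$ and $Z\neq\varnothing$, so that $\ct=L_1\cdots L_k\ne0$.
\end{notn}

\section{Toric data and the ambient quantum $\mathcal D$-module}\label{s:data}

\subsection{The cone of a split vector bundle}

Let $N$ be a lattice and $\Sigma$ a projective simplicial fan in $N_\R$. Choose a nonzero $b_\rho\in N$ on each ray $\rho\in\Sigma(1)$. These data define a toric orbifold $X$ \cite{BCS}. We allow a finite family $(b_\rho)_{\rho\in S}$ of further vectors of $N$, and assume that all the $b_\rho$ together generate $N$. The \emph{manifold case} is the case where $X$ is a smooth variety and $S=\varnothing$.

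Each $L_i$ is a nef line bundle on the coarse space of $X$, hence is globally generated. We write $L_i=\sum_{\rho\in\Sigma(1)}\phi_i(b_\rho)D_\rho$, where $\phi_i:N_\R\to\R$ is convex, linear on the cones of $\Sigma$, and integral on $N$. Put
\[
\Ab=\Sigma(1)\sqcup S,\qquad A=\Ab\sqcup\{1,\dots,k\},\qquad N'=N\oplus\Z^k .
\]
For $\rho\in\Ab$ let $v_\rho=(b_\rho,\phi_1(b_\rho),\dots,\phi_k(b_\rho))$, and let $v_1,\dots,v_k$ be the standard basis of $0\oplus\Z^k$. These vectors generate the group $N'$ and the cone
\[
C=\{(b,h)\in N'_\R\mid h_i\ge\phi_i(b)\text{ for all }i\}.
\]
Let $\Delta$ be the simplicial complex of the sets $\sigma(1)\cup J$, with $\sigma\in\Sigma$ and $J\subset\{1,\dots,k\}$. It triangulates $C$, and is the fan of the total space of $\mathcal E^\vee$.

Let $(e_\rho)$ be the basis of $\R^A$, and $\pi:\R^A\to N'_\R$ the map $e_\rho\mapsto v_\rho$. We write $e_G=\sum_{\rho\in G}e_\rho$, $|a|=\sum_\rho a_\rho$ and $\beta=e_1+\dots+e_k$. Each $u\in C\cap N'$ has a unique lift $\Psi(u)\in\Q^A_{\ge0}$ whose support lies in $\Delta$. Since the $\phi_i$ are integral, the interior $C^\circ$ satisfies
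\begin{equation}\label{eq:gor}
C^\circ\cap N'=\pi(\beta)+(C\cap N'),\qquad\Psi(\pi(\beta)+u)=\beta+\Psi(u).
\end{equation}
Let $\Bx$ be the finite set of $u\in C\cap N'$ with all $\Psi_\rho(u)<1$. For such $u$ we have $\Psi_i(u)=0$ for $1\le i\le k$. Taking integer parts shows that
\begin{equation}\label{eq:box}
\Psi(C\cap N')\subset\Psi(\Bx)+\N^A .
\end{equation}

As in \cite{CCIT20}, let $\OO\subset\Q^A$ be the lattice generated by $\Z^A$ and $\Psi(\Bx)$. Put $\LL=\OO\cap\ker\pi$ and $\LL_0=\Z^A\cap\ker\pi$. We have
\[
\LL_\Q=H_2(X,\Q)\oplus\bigoplus_{\rho\in S}\Q\,\delta_\rho,\qquad\delta_\rho=e_\rho-\Psi(v_\rho),
\]
where $d\in H_2(X,\Q)$ has coordinates $d_\rho=D_\rho\cdot d$ on $\Sigma(1)$, zero on $S$, and $d_i=-L_i\cdot d$. We extend intersection numbers by zero on the $\delta_\rho$. Let $\LL_+$ be the set of $d\in\LL$ whose first component lies in the Mori cone and whose other components are nonnegative. It contains the classes of all curves, since $\LL\cap H_2(X,\Q)$ is dual to the Picard group of the coarse space \cite{CCIT20}. Put
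\[
\Lambda=\C[\LL_+],\qquad \n=\langle q^d\mid 0\ne d\in\LL_+\rangle .
\]
The ideal $\n$ defines the large radius limit. In the manifold case, $\Bx=\{0\}$, $\OO=\Z^A$ and $\LL=\LL_0=H_2(X,\Z)$.

\begin{lem}\label{lem:pos}
Let $d\in\LL$ and $\sigma\in\Sigma$. If $d_\rho\ge0$ for all $\rho\in\Ab\setminus\sigma(1)$, then $d\in\LL_+$.
\end{lem}

\begin{proof}
A nef class is given by a piecewise linear function $\psi\geq0$ that vanishes on $\sigma$. Its value on $d$ is $\sum_{\rho\in\Ab}\psi(b_\rho)d_\rho\ge0$. For $\rho\in S$, the coefficient of $\delta_\rho$ is $d_\rho\geq0$.
\end{proof}

\subsection{Differential operators}

Put $\eps_\rho=1$ for $\rho\in\Ab$ and $\eps_i=-1$ for $1\le i\le k$. Let $\E$ be the algebra generated over $\C[\LL][z]$ by commuting variables $x_\rho$, $\rho\in A$, with $z$ central and
\[
x_\rho q^d=q^d(x_\rho+\eps_\rho d_\rho z).
\]
For a linear form $m$ on $N'_\C$, the element $\ell_m=\sum_\rho\eps_\rho\langle m,v_\rho\rangle x_\rho$ is central. The $\ell_m$ generate a polynomial ring $R$, and a maximal ideal $\m$ of $R$. Put
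\[
\D=\E/\m\E,\qquad \A=\C[z,x]/\m\C[z,x],\qquad\hc=x_1\cdots x_k .
\]
Thus $\A$ is the ring of polynomial functions on $\C\times\LL_\C$. In the manifold case $\D$ is the ring of the introduction, with $x_\rho=\widehat D_\rho$, $x_i=\widehat L_i$ and $\A=\C[z,\theta]$.

\begin{rem}
We grade $\E$ by $\deg z=\deg x_\rho=1$ and $\deg q^d=|d|$. The ring used in \cite{MM} also contains $z^2\partial_z$, and the GKZ ideal there also contains an Euler operator. As explained in \cite[\S4.1]{MM}, the latter eliminates the former without changing the modules. The action of $z^2\partial_z$ is recovered from the grading. Our isomorphisms are graded, so they also respect the connection in the $z$-direction, with the grading operator normalised to vanish on $\one$.
\end{rem}

For a face $F$ of $C$, put $R_F=R/\langle\ell_m\mid m\perp F\rangle$. For $u\in\Bx\cap F$, let $\Delta_{u,F}$ be the complex of those $G\subset A$ such that $G\cup\operatorname{supp}\Psi(u)\in\Delta$ and $v_\rho\in F$ for all $\rho\in G$. Let $\C[\Delta_{u,F}]$ be its Stanley--Reisner ring, viewed as a quotient of $\C[x]$.

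\begin{lem}\label{lem:SR}
The ring $\C[\Delta_{u,F}]$ is a free $R_F$-module.
\end{lem}

\begin{proof}
Since $F$ is convex, the complex is a closed star in a triangulated ball or sphere. The ring is therefore Cohen--Macaulay of dimension $\dim F$. The vectors of each maximal simplex form a basis of the span of $F$, so a basis of the linear forms of $R_F$ is a system of parameters. See \cite[Chapter 5]{BrH} for both facts.
\end{proof}

\subsection{The ambient quantum $\mathcal D$-module}

The orbifold cohomology of $X$ is $H_X=\bigoplus_{u\in\Bx}H^*(X_u)\one_u$, where $X_u$ is the toric subvariety attached to the support of $\Psi(u)$. By \cite{BCS},
\begin{equation}\label{eq:coh}
H^*(X_u)=\C[\Delta_{u,C}]/\m\,\C[\Delta_{u,C}].
\end{equation}
Here $x_\rho$ acts as the class $\bar x_\rho$, which is $D_\rho$ for $\rho\in\Sigma(1)$, zero for $\rho\in S$, and $L_i$ for $\rho=i$. The ambient cohomology of $Z$ is $H=\iota^*H_X$. The next consequence of Deligne's theorems replaces the Lefschetz theorems used in \cite{MM}.

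\begin{lem}\label{lem:amb}
For $\alpha\in H_X$, we have $\iota^*\alpha=0$ if and only if $\ct\alpha=0$.
\end{lem}

\begin{proof}
The projection formula gives one implication. For the other, we work on the coarse space $Y$ of one sector, and write $Z_Y$ for the zero locus there. We may assume $Z_Y\ne\varnothing$. It has quotient singularities, so its cohomology injects into that of its preimage in a resolution of $Y$. We may thus assume that $Y$ is smooth.

The incidence variety in $Y\times\PP(H^0(X,\mathcal E))$ is a projective bundle over $Y$. Its cohomology and that of $Y$ have the same image in $H^*(Z_Y)$. By \cite[4.1.1]{Del}, this image is the space of monodromy invariants. The monodromy is semisimple \cite[4.2.6]{Del}, so the Poincar\'e pairing is nondegenerate on the invariants. If $\ct\alpha=0$, then $\iota^*\alpha$ is an invariant orthogonal to all invariants, and it vanishes.
\end{proof}

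Let $\partial_\rho$ be the derivation $q^d\mapsto\eps_\rho d_\rho q^d$. For $V=H_X$ or $H$, put
\[
\mathcal S(V)=\C[\LL]\otimes_\Lambda V[z^{\pm1}][[\LL_+]].
\]
This is a $\D$-module, with $x_\rho$ acting as $z\partial_\rho+\bar x_\rho$. The term $\bar x_\rho$ accounts for the customary factor $q^{T/z}$, which we omit from all series.

Let $\tau\in H[[\LL_+]]$ have no constant term. Let $\bullet_\tau$ be the quantum product of $Z$ at $\tau$, where a curve of class $d$ is weighted by $q^{\iota_*d}$. Let $\mathbf L(\tau,z)\equiv\mathrm{id}\pmod\n$ be the fundamental solution of \cite[\S2]{Iri11}. Both preserve ambient classes \cite[Proposition 2.4, Corollary 2.5]{Iri11}.

\begin{defn}
The module $\tau^*\QDM(Z)$ is $H[z][[\LL_+]]$, on which $x_\rho$ acts by the quantum connection $z\partial_\rho+(\bar x_\rho+\partial_\rho\tau)\bullet_\tau$.
\end{defn}

By the quantum differential equation and the divisor equation, the injection
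\[
\mathbf L(\tau,z)^{-1}:\tau^*\QDM(Z)\longrightarrow\mathcal S(H)
\]
commutes with the $x_\rho$.

\section{Modules stratified by the faces of a cone}\label{s:W}

\subsection{Definitions and main theorem}

\begin{defn}
A \emph{stratified module} is an $R$-module $P$ with a vector space decomposition $P=\bigoplus_FP[F]$, indexed by the faces of $C$, such that for each face $F$:
\begin{itemize}
\item the sum of the $P[F']$ with $F'\not\subset F$ is a submodule;
\item the quotient $P_F$ by this submodule is an $R_F$-module.
\end{itemize}
We put $P^\circ=P[C]$.
\end{defn}

Let $W$ be the free $\C[z]$-module on symbols $w^a$, for $a\in\OO$ with $\pi(a)\in C$. It is a graded $\E$-module, with $\deg w^a=|a|-k$ and
\begin{equation}\label{eq:act}
q^dw^a=w^{a+d},\qquad(x_\rho-\eps_\rho a_\rho z)\,w^a=w^{a+e_\rho}.
\end{equation}
In particular,
\begin{equation}\label{eq:ell}
\ell_mw^a=z\langle m,\pi(a)\rangle w^a+\sum_\rho\eps_\rho\langle m,v_\rho\rangle w^{a+e_\rho}.
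\end{equation}
Let $W[F]$ be the $\C[z]$-span of the $w^a$ with $\pi(a)$ in the relative interior of $F$. By \eqref{eq:ell}, this stratifies $W$. Every $R$-submodule spanned over $\C[z]$ by some of the $w^a$ inherits a stratification, and so does the quotient of two such submodules. Note that $W^\circ$ is an $\E$-submodule.

A comparison of lexicographically leading terms shows that $W$ has no $\C[z,x]$-torsion. For $u\in\Bx$, the submodule
\[
V_u=\C[z,x]\,w^{\Psi(u)}=\bigoplus_{a\in\N^A}\C[z]\,w^{\Psi(u)+a}
\]
is therefore free of rank one over $\C[z,x]$.

\begin{thm}\label{thm:W}
The module $W$ has the following properties.
\begin{enumerate}
\item For every face $F$, the module $W_F$ is free over $R_F[z]$.
\item The $\A$-module $W/\m W$ is torsion free.
\item $\displaystyle W^\circ\cap\m W=\sum_{d\in\LL,\ u\in\Bx}q^d\,(W^\circ\cap\m V_u)$.
\end{enumerate}
\end{thm}

The three parts are proved in the next three subsections.

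\subsection{Freeness}

Put $f=\dim F$ and $r=\operatorname{rk}\LL$. Let $\Gamma$ be the convex hull of $0$ and the $v_\rho\in F$. Filter $W_F$ by the spans of the $w^a$ with $\pi(a)\in j\Gamma$, for $j\in\N$. This filtration is exhaustive, and $\ell_m$ raises it by at most one.

Let $\mathcal R$ be the algebra of the semigroup $\{(a,j)\in\OO\times\N\mid\pi(a)\in j\Gamma\}$, graded by $j$. It is a normal affine semigroup ring of dimension $r+f+1$. By Hochster's theorem it is Cohen--Macaulay \cite[Theorem 6.3.5]{BrH}. Let $t$ and $\chi_\rho$ be the monomials $(0,1)$ and $(e_\rho,1)$. Then $\operatorname{gr}W_F=(\mathcal R/t)[z]$, and by \eqref{eq:ell} the element $\ell_m$ acts on it as multiplication by
\[
\zeta_m=\sum_{\rho:\,v_\rho\in F}\eps_\rho\langle m,v_\rho\rangle\chi_\rho .
\]

The locus $t=0$ in $\operatorname{Spec}\mathcal R$ is a union of torus orbits $O_\gamma$. They are indexed by the faces $\gamma$ of $\Gamma$ not containing $0$, including the empty face. We have $\dim O_\gamma=r+s$, where $s$ is the dimension of the linear span of $\gamma$. On $O_\gamma$, the $\chi_\rho$ with $v_\rho\notin\gamma$ vanish. The others are independent characters, so they define a surjective homomorphism from $O_\gamma$ to a torus. In these characters, the equations $\zeta_m=0$ form a linear system of rank $s$. They therefore cut out a subset of $O_\gamma$ of dimension at most $r$.

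Let $m_1,\dots,m_f$ restrict to a basis of the linear forms on the span of $F$. We have shown that $t,\zeta_{m_1},\dots,\zeta_{m_f}$ define a subscheme of codimension $f+1$. Since $\mathcal R$ is Cohen--Macaulay, their Koszul complex has no higher homology. Hence $\operatorname{Tor}_1^{R_F}(\mathcal R/t,\C)=0$. As $\mathcal R/t$ is $\N$-graded, it is free over $R_F$ by the graded Nakayama lemma, which does not require finite generation. A homogeneous basis lifts to an $R_F[z]$-basis of $W_F$. This proves (1). \qed

\subsection{Absence of torsion}\label{ss:tors}

By (1), $W/\m W$ is free over $\C[z]$. It suffices to show that it becomes flat over $\A$ when $z$ is inverted.

Let $\p$ be a maximal ideal of $\C[z^{\pm1},x]$ containing $\m$. Let $c_\rho$ be the real part of the value of $\eps_\rho x_\rho/z$ at $\p$. Then $\pi(c)=0$, and \eqref{eq:act} gives:
\begin{equation}\label{eq:unit}
\text{if }a_\rho\ne c_\rho,\text{ then }w^a\text{ and }w^{a+e_\rho}\text{ generate the same submodule of }W_\p .
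\end{equation}
As a $\C[z,x]$-module, $W$ is the direct sum over $\kappa\in\OO/\Z^A$ of the spans $W^\kappa$ of the $w^a$ with $a\in\kappa$. Let $a^0$ be the coordinatewise smallest element of $\kappa$ with $a^0\ge c$. Then $\pi(a^0)=\pi(a^0-c)\in C$, so $w^{a^0}$ is defined.

Take any $w^a\in W^\kappa$ and put $a'=\max(a,a^0)$. To go from $a$ to $a'$, we only increase coordinates that are strictly smaller than those of $c$. By \eqref{eq:unit}, $w^a$ is a multiple of $w^{a'}$ in $W_\p$, hence a multiple of $w^{a^0}$. So $W^\kappa_\p$ is cyclic and torsion free, hence free. Therefore $(W/\m W)_\p$ is free over $\A_\p$. This proves (2). \qed

\subsection{A splitting lemma}

The induction below is the one used in \cite{BBFK,BL} to extend morphisms of sheaves on a fan.

\begin{lem}\label{lem:split}
Let $p:\widetilde P\to P$ be an $R$-linear map of stratified modules. Assume that for every face $F$, we have $p(\widetilde P[F])=P[F]$ and $P_F$ is free over $R_F$. Then
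\[
p(\widetilde P^\circ\cap\m\widetilde P)=P^\circ\cap\m P .
\]
\end{lem}

\begin{proof}
We construct $R_F$-linear sections $s_F:P_F\to\widetilde P_F$ of $p$, compatible with the projections to smaller faces, by induction on $F$. As a vector space, $P_F=\bigoplus_{F'\subset F}P[F']$. It follows that
\[
P_{\partial F}:=\varprojlim_{F'\subsetneq F}P_{F'}=P_F/P[F],
\]
and likewise for $\widetilde P$. The sections already constructed give a section $s_{\partial F}:P_{\partial F}\to\widetilde P_{\partial F}$. For the minimal face both modules are zero.

Since $p(\widetilde P[F])=P[F]$, the $R_F$-linear map
\[
\widetilde P_F\longrightarrow P_F\times_{P_{\partial F}}\widetilde P_{\partial F}
\]
is surjective. The identity and $s_{\partial F}$ define a map from $P_F$ to the right side. As $P_F$ is free, this map lifts to $\widetilde P_F$, and we take the lift as $s_F$.

For $F=C$ we obtain an $R$-linear section $s$ of $p$ with $s(P^\circ)\subset\widetilde P^\circ$. It sends $P^\circ\cap\m P$ into $\widetilde P^\circ\cap\m\widetilde P$. This gives one inclusion, and the other is clear.
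\end{proof}

Let $\widetilde W$ be the external direct sum of the $q^dV_u$, for $d\in\LL$ and $u\in\Bx$. By \eqref{eq:box}, each $w^a$ lies in one of the summands. So the sum map $\widetilde W\to W$ is surjective on each stratum. By (1), Lemma \ref{lem:split} applies to it. Since $q^d$ commutes with $R$ and preserves $W^\circ$, this proves (3). \qed

\section{GKZ modules and left cancellation}\label{s:GKZ}

\subsection{Definitions and main theorem}

\begin{defn}
The \emph{GKZ module} is the $\D$-module $\M=W^\circ/\m W^\circ$. Let $\K\subset\M$ be the submodule generated by the elements killed by $\hc$. The \emph{residual GKZ module} is $\Mres=\M/\K$.
\end{defn}

In the manifold case these are the modules of \cite{MM}, by Proposition \ref{prop:cyclic} below. We first recall their hypergeometric solutions (compare \cite{Iri11,BHo}).

Let $l\in\OO$ satisfy $\pi(l)\in-C^\circ$. Call $l$ \emph{admissible} if $\{\rho\in\Ab\mid l_\rho\notin\N\}\subset\sigma(1)$ for some maximal cone $\sigma$ of $\Sigma$. In that case $u(l)=\pi(\lceil l\rceil-l)$ lies in $\Bx$.

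If $l$ is admissible, the integers $l_1,\dots,l_k$ are negative. Indeed, let $\lambda_i$ be the linear form equal to $\phi_i$ on $\sigma$. The form $(b,h)\mapsto h_i-\lambda_i(b)$ is positive on $C^\circ$. Its value on $\pi(l)$ is therefore negative, and this value is $l_i+\sum_{\rho\in\Ab}(\phi_i-\lambda_i)(b_\rho)\,l_\rho\ge l_i$.

For admissible $l$ put
\[
\gamma(l)=\prod_{\rho\in\Ab}\frac{\prod_{\nu\in l_\rho+\Z,\ \nu\le0}(\bar x_\rho+\nu z)}{\prod_{\nu\in l_\rho+\Z,\ \nu\le l_\rho}(\bar x_\rho+\nu z)}\ \prod_{i=1}^k\prod_{\nu=1}^{-l_i-1}(L_i+\nu z)\ \one_{u(l)},
\]
and put $\gamma(l)=0$ otherwise. Then
\begin{equation}\label{eq:rec}
\gamma(l-e_\rho)=(\bar x_\rho+\eps_\rho l_\rho z)\,\gamma(l).
\end{equation}
This is immediate unless $l$ is admissible and $l-e_\rho$ is not. In that case $l_\rho=0$. The right side is then a multiple of $\bar x_\rho\prod\bar x_{\rho'}\one_{u(l)}$, the product being over the $\rho'\in\Ab$ with $l_{\rho'}\in\Z_{<0}$. This class vanishes by \eqref{eq:coh}.

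For $w^a\in W^\circ$ put
\[
\Phi(w^a)=\sum_{d\in\LL}q^d\,\gamma(d-a).
\]
If $a\ge0$, only classes $d\in\LL_+$ contribute, by Lemma \ref{lem:pos}. Every $w^a$ is a monomial in $q$ times such an element. By \eqref{eq:rec} we obtain a graded $\D$-linear map $\Phi:\M\to\mathcal S(H_X)$. It satisfies
\begin{equation}\label{eq:lead}
\Phi(w^{\beta+\Psi(u)})\equiv\one_u\pmod\n\qquad(u\in\Bx).
\end{equation}
The series $I=\Phi(w^\beta)$ is the $S$-extended $I$-function of $(X,\mathcal E)$. In the manifold case it is Givental's $I$-function.

\begin{thm}\label{thm:cancel}
For $s\in\M$ the following are equivalent:
\begin{enumerate}
\item[(a)] $s\in\K$;
\item[(b)] $\iota^*\Phi(s)=0$;
\item[(c)] $s$ is killed by a nonzero element of $\A$;
\item[(d)] $s$ maps to zero in $W/\m W$.
\end{enumerate}
In particular, $\iota^*\Phi$ embeds $\Mres$ in $\mathcal S(H)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:cancel}}

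(a)$\Rightarrow$(b). We may assume $\hc s=0$. Write $\Phi(s)=\sum q^d\alpha_d$. Then
\[
\prod_{i=1}^k\bigl(L_i+(L_i\cdot d)z\bigr)\,\alpha_d=0\qquad\text{for all }d.
\]
Each factor is either invertible or equal to $L_i$. So $\ct\alpha_d=0$, and $\iota^*\alpha_d=0$ by Lemma \ref{lem:amb}.

\smallskip
(b)$\Rightarrow$(c). Since $\Sigma$ is complete, some element of $\LL_0$ has all its coordinates in $\Ab$ positive. Hence the set
\[
\Omega=\{d\in\LL_0\mid d_\rho\ge0\text{ for all }\rho\in\Ab\}
\]
is Zariski dense in $\LL_\C$. As moreover $L_i\ne0$, no coordinate vanishes identically on $\LL$. So no element $x_\rho-\nu z$ is zero in the domain $\A$.

Let $\kappa$ run through representatives of $\LL/\LL_0$. Since $\pi(\Z^A)=N'$, they also represent $\OO/\Z^A$. If $w^a\in W^\circ$ and $a\in\kappa+\Z^A$, then \eqref{eq:act} gives
\[
w^{\max(a,\beta+\kappa)}=fw^a=g\,q^\kappa w^\beta,
\]
where $f$ and $g$ are products of elements $x_\rho-\nu z$. Consequently there are $f\neq0$ and $g_\kappa$ in $\A$ with $fs=\sum_\kappa g_\kappa q^\kappa w^\beta$.

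Apply $\iota^*\Phi$. For $d\in\Omega$, consider the coefficient of $q^{\kappa+d}$ and take its component in $H^0$ of the untwisted sector. The untwisted terms of $I$ have exponents in $\LL_0$, so only the term $g_\kappa q^\kappa I$ contributes. The component is $g_\kappa(z,z(\kappa+d))$ times a nonzero monomial in $z^{\pm1}$. It vanishes by (b). By density, $g_\kappa=0$ for all $\kappa$, so $fs=0$.

\smallskip
(c)$\Rightarrow$(d). This is Theorem \ref{thm:W}(2).

\smallskip
(d)$\Rightarrow$(a). By Theorem \ref{thm:W}(3), we may assume that $s$ is represented by an element $\tilde s$ of $W^\circ\cap\m V_u$. Since $\Psi_i(u)=0$ for $1\le i\le k$, we have $\hc\,w^{\Psi(u)}=w^{\beta+\Psi(u)}$. Hence $\hc V_u\subset W^\circ$. It follows that $\hc\tilde s\in\m W^\circ$, that is, $\hc s=0$. \qed

\subsection{Comparison with the GKZ ideal}

For $a\in\N^A$ and $d\in\LL_0$ put
\[
E_a=\prod_{\rho\in\Ab}\prod_{\nu=0}^{a_\rho-1}(x_\rho-\nu z)\prod_{i=1}^k\prod_{\nu=1}^{a_i}(x_i+\nu z),\qquad\square_d=E_{d^+}-q^dE_{d^-},
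\]
where $d^\pm\in\N^A$ are the positive and negative parts of $d$. The \emph{GKZ ideal} $\G$ is the left ideal of $\D$ generated by the $\square_d$. If $a,a'\in\N^A$ and $d=a-a'\in\LL_0$, the commutation rule gives
\begin{equation}\label{eq:move}
E_a-q^dE_{a'}=(E_a/E_{d^+})\,\square_d .
\end{equation}

\begin{prop}\label{prop:cyclic}
There is a morphism $\D/\G\to\M$ sending $1$ to $w^\beta$. It is an isomorphism if $\pi(\N^A)=C\cap N'$, in particular in the manifold case. It is always an isomorphism after inverting $z$.
\end{prop}

\begin{proof}
The $q^dE_a$ form a $\C[z]$-basis of $\E$, and $q^dE_aw^\beta=w^{\beta+a+d}$. So the annihilator of $w^\beta$ in $\E$ is spanned by the differences of basis elements with the same image. By \eqref{eq:move}, it is generated by the $\square_d$. Thus $\D/\G=W'/\m W'$, where $W'=\E w^\beta$ is spanned by the $w^a$ with $\pi(a)\in\pi(\beta+\N^A)$. If $\pi(\N^A)=C\cap N'$, then $W'=W^\circ$ by \eqref{eq:gor}.

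For the last claim, it suffices to show that $W'_\p=W^\circ_\p$ for $\p$ and $c$ as in \S\ref{ss:tors}. Let $w^a\in W^\circ$ and $G=\{\rho\mid a_\rho>c_\rho\}$. A nonzero linear form that is nonnegative on $C$ is positive on $\pi(a)=\pi(a-c)$. It is therefore positive on some $v_\rho$ with $\rho\in G$. Hence $\pi(e_G)\in C^\circ$.

By \eqref{eq:box} and the equality $\pi(\Z^A)=N'$, the semigroup $\pi(\N^A)$ contains a translate of $C\cap N'$. So $w^{a+je_G}\in W'$ for large $j$. By \eqref{eq:unit}, $w^a\in W'_\p$.
\end{proof}

In the manifold case we get $\K=(\G:\hc)/\G$. Theorem \ref{thm:A}(1) is then the equivalence of (a) and (b) in Theorem \ref{thm:cancel}. For any orbifold, the same equality of ideals holds in $\D[z^{-1}]$.

\subsection{Generators of the quotient ideal}\label{ss:gen}

In this subsection we are in the manifold case. We write $x^G=\prod_{\rho\in G}x_\rho$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
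For $B\subset\Sigma(1)$ we have $d_B=e_B-\Psi(\pi(e_B))$, which lies in $\LL_+$ by Lemma \ref{lem:pos}. Put $G(B)=B\cup\{i\mid L_i\cdot d_B=0\}$. Then $m_B$ is the image of $x^{G(B)}$ in $\A$, and \eqref{eq:act} gives
\[
\Theta_B\,w^\beta=w^{e_{G(B)}}=x^{G(B)}w^0 .
\]
Let $a\in\N^A$ have support $G$, and put $B=G\cap\Sigma(1)$. The point $\pi(a)$ lies in $C^\circ$ if and only if $\pi(e_G)$ does. At $\pi(e_G)$, the function $h_i-\phi_i(b)$ takes the value $L_i\cdot d_B+1$ if $i\in G$, and $L_i\cdot d_B$ otherwise. So $\pi(a)\in C^\circ$ if and only if $G\supset G(B)$. It follows that
\[
W^\circ\cap V_0=\sum_B\C[z,x]\,x^{G(B)}w^0 .
\]
Since $V_0$ is free on $w^0$, the elements of $W^\circ\cap\m V_0$ are exactly the sums $\sum f_B\Theta_Bw^\beta$ with $f_B\in\C[z,x]$ and $\sum f_Bm_B=0$ in $\A$. By Theorems \ref{thm:W}(3) and \ref{thm:cancel}, their classes generate $\K$. Finally, the $m_B$ do not involve $z$, so their relations over $\A$ are generated by their relations over $\C[\theta]$.
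\end{proof}

The proof shows that we may keep only those $B$ for which $G(B)$ is minimal. Recall that a \emph{primitive collection} is a minimal set of rays not spanning a cone. The first point below is contained in a statement announced in \cite[Theorem 6.1]{MM}; see \cite{HLY} for Calabi--Yau hypersurfaces.

\begin{cor}\label{cor:gen}
Let $\mathcal P$ be the set of primitive collections.
\begin{enumerate}
\item If $-K_X-\sum L_i$ is nef, then $\G$ is generated by the $\square_{d_B}$ with $B\in\mathcal P$.
\item Assume that the $L_i$ are ample. Let $f_1,\dots,f_t\in\C[\theta]$ lift generators of the ideal $\ker\ct\subset H^*(X)$, and write $\hc f_j=\sum_{B\in\mathcal P}f_{j,B}m_B$. Then $(\G:\hc)$ is generated by $\G$ and the $t$ operators $f_j-\sum_Bf_{j,B}\Theta_B$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the support of $a\in\N^A$ contains some $B\in\mathcal P$, replace $a$ by $a-d_B\in\N^A$. This does not increase $|a|$, because $|d_B|=(-K_X-\sum L_i)\cdot d_B\ge0$. No vector recurs, because the Mori cone is strictly convex and $d_B\neq0$. So the process stops, necessarily at $\Psi(\pi(a))$. Apply it to $d^+$ and to $d^-$, and use \eqref{eq:move} at each step.

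(2) The minimal sets $G(B)$ are $G(\varnothing)$ and the sets $G(B)=B$ for $B\in\mathcal P$. Moreover $H^*(X)=\C[\theta]/\langle m_B\mid B\in\mathcal P\rangle$. Consider a relation $(f_B)$. Subtracting multiples of the $t$ given relations, and of the Koszul relations between $m_\varnothing$ and the $m_B$, we may assume $f_\varnothing=0$. The Koszul relations already hold among the monomials $x^{G(B)}$, so they give zero in $\M$.

Let $J=\langle x^B\mid B\in\mathcal P\rangle\subset\C[x]$. By Lemma \ref{lem:SR}, $J\cap\m\C[x]=\m J$. So a relation with $f_\varnothing=0$ gives an element of $\m Jw^0\subset\m W^\circ$, which is also zero in $\M$.
\end{proof}

\section{Isomorphisms between residual GKZ modules and quantum $\mathcal D$-modules}\label{s:iso}

\subsection{The mirror theorem}

The mirror theorem of Coates--Corti--Iritani--Tseng \cite[Theorem 25]{CCIT19} applies to sums of nef line bundles pulled back from the coarse space. It states that $-z\,\iota^*I(q,-z)$ lies on Givental's Lagrangian cone of $Z$, for any $S$ and with no condition on $K_Z$. This cone is swept out by the spaces $z\,\mathbf L(\tau,-z)^{-1}H^*_{\mathrm{orb}}(Z)[z]$ \cite{Giv04,Tse}. We use the theorem in the following form.

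\begin{thm}[\cite{CCIT19}]\label{thm:mirror}
There is a unique pair $\tau\in H[[\LL_+]]$, $\Upsilon\in H[z][[\LL_+]]$, with $\tau\equiv0$ and $\Upsilon\equiv\one$ modulo $\n$, such that
\[
\iota^*I=\mathbf L(\tau,z)^{-1}\Upsilon .
\]
The series $\tau$ and $\Upsilon$ are homogeneous of degrees $1$ and $0$.
\end{thm}

Indeed, the cited results give such a pair with coefficients in $H^*_{\mathrm{orb}}(Z)$. For $d\neq0$, the coefficient of $q^d$ on the right is $\Upsilon_d+\tau_d/z$ plus terms involving only coefficients of lower order. By induction the pair is unique and homogeneous. It is ambient, because $\mathbf L$ preserves ambient classes at ambient parameters.

The series $\tau$ is the \emph{generalised mirror map}. Suppose that we are in the manifold case and that $-K_X-\sum L_i$ is nef. Then homogeneity forces $\tau$ to take values in $H^0\oplus H^2$, and $\Upsilon$ to be a scalar function of $q$ times $\one$. So $\tau$ gives the usual mirror map. In this case $\tau$, $\Upsilon$ and the ambient quantum product converge near the large radius limit. See \cite[\S2.1 and \S5.1]{MM}, where the bundles are only assumed to be globally generated.

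\subsection{The presentation of the ambient quantum $\mathcal D$-module}

If $a\in\OO$ and $a\ge0$, then $a-\Psi(\pi(a))\in\LL_+$ by Lemma \ref{lem:pos}. This difference is zero exactly when the support of $a$ lies in $\Delta$. Together with \eqref{eq:gor} and \eqref{eq:box}, this gives
\begin{equation}\label{eq:plus}
W_+:=\sum_{u\in\Bx}\Lambda V_u=\bigoplus_{u\in C\cap N'}\Lambda[z]\,w^{\Psi(u)},\qquad
W_+^\circ=\sum_{u\in\Bx}\Lambda\,\hc V_u .
\end{equation}
Let $\Mres_+$ be the image of $W_+^\circ$ in $\Mres$. It generates $\Mres$ over $\C[\LL]$. In the manifold case it is the image of $\Lambda[z]\langle\theta\rangle$ in $\D/(\G:\hc)$. The \emph{completion} of $\Mres$ at the large radius limit is $\varprojlim_j\Mres_+/\n^j\Mres_+$.

\begin{thm}\label{thm:iso}
Put $\varphi=\mathbf L(\tau,z)\circ\iota^*\Phi$, so that $\varphi(w^\beta)=\Upsilon$.
\begin{enumerate}
\item The map $\varphi$ induces a graded isomorphism, commuting with the $x_\rho$,
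\[
\varprojlim_j\Mres_+/\n^j\Mres_+\xrightarrow{\ \sim\ }\tau^*\QDM(Z).
\]
\item Assume that we are in the manifold case and that $-K_X-\sum L_i$ is nef. There is a neighbourhood $U$ of the large radius limit such that $\varphi$ is an isomorphism of analytic $\mathcal D$-modules from the sheaf defined by $\D/(\G:\hc)$ to $\tau^*\QDM(Z)$ over $(U\cap\operatorname{Spec}\C[\LL])\times\C$.
\end{enumerate}
\end{thm}

We need two lemmas.

\begin{lem}\label{lem:reg}
The map $\varphi$ sends $\Mres_+$ into $H[z][[\LL_+]]$.
\end{lem}

\begin{proof}
The map is defined on $\Mres$ by Theorem \ref{thm:cancel}, and it commutes with the $x_\rho$. By \eqref{eq:plus}, it suffices to treat $w^{\beta+\Psi(u)}$ for $u\in\Bx$. For $u=0$ this is Theorem \ref{thm:mirror}.

For $u\ne0$, add to $S$ an element $\rho$ with $v_\rho=u$. Mark the new objects with a prime, and put $y=q^{\delta_\rho}$. We have $x_\rho w^\beta=y\,w^{\beta+\Psi(u)}$, and $x_\rho$ acts on series as $zy\partial_y$. Hence
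\[
\iota^*\Phi'(w^{\beta+\Psi(u)})=z\partial_y\,\iota^*I'=\mathbf L(\tau',z)^{-1}\bigl(z\partial_y\Upsilon'+\partial_y\tau'\bullet_{\tau'}\Upsilon'\bigr).
\]
Now set $y=0$. This turns $\Phi'$ into $\Phi$, and $\tau'$ into $\tau$ by uniqueness.
\end{proof}

\begin{lem}\label{lem:fibre}
The map $\varphi$ induces an isomorphism $\Mres_+/\n\Mres_+\to H[z]$.
\end{lem}

\begin{proof}
By \eqref{eq:plus}, every element of the source is represented by a sum
\[
s=\hc\sum_{u\in\Bx}f_u\,w^{\Psi(u)},\qquad f_u\in\C[z,x].
\]
By \eqref{eq:lead}, its image is $\iota^*\alpha$, where $\alpha=\sum f_u(z,\bar x)\one_u$. So the map is surjective, by \eqref{eq:coh}.

To prove injectivity, consider the stratified module $P=W_+/\n W_+$. It is the direct sum of the images of the $V_u$. The element $w^{\Psi(u)+a}$ of $V_u$ vanishes in $P$ exactly when $G=\operatorname{supp}a\setminus\operatorname{supp}\Psi(u)$ is not in $\Delta_{u,C}$. This element is a multiple of $w^{\Psi(u)+e_G}=x^Gw^{\Psi(u)}$. So the image of $V_u$ is $\C[z]\otimes\C[\Delta_{u,C}]$. The same argument on a face gives
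\[
P_F=\bigoplus_{u\in\Bx\cap F}\C[z]\otimes\C[\Delta_{u,F}]\,w^{\Psi(u)} .
\]
This is free over $R_F$ by Lemma \ref{lem:SR}. Moreover $P/\m P=H_X[z]$ by \eqref{eq:coh}.

Suppose that $\iota^*\alpha=0$. Then $\ct\alpha=0$, so the image of $s$ in $P$ lies in $P^\circ\cap\m P$. Apply Lemma \ref{lem:split} to $W_+\to P$. It gives $s'\in W_+^\circ\cap\m W_+$ such that
\[
s-s'\in W^\circ\cap\n W_+=\n W_+^\circ .
\]
By Theorem \ref{thm:cancel}, $s'$ is zero in $\Mres$. Hence $s$ lies in $\n\Mres_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Lemma \ref{lem:fibre}, we can choose homogeneous $s_1,\dots,s_h\in\Mres_+$ lifting a homogeneous basis of $H$. For each $j$, they generate $\Mres_+/\n^j\Mres_+$ over $(\Lambda/\n^j)[z]$, since $\n$ is nilpotent there. Their images under $\varphi$ form a basis of $H\otimes(\Lambda/\n^j)[z]$. So $\varphi$ is an isomorphism modulo every $\n^j$, which proves (1).

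Under the hypotheses of (2), the ring $\Lambda$ is $\N$-graded. Each graded piece of $\Mres_+$ is finitely generated over the degree zero part $\Lambda_0$. Put $Q=\Mres_+/\sum_j\Lambda[z]s_j$, so that $Q=\n Q$. By Nakayama's lemma and induction on the degree, every graded piece of $Q$ vanishes after localisation at $\n\cap\Lambda_0$. Hence some $g\in\Lambda_0$ with $g\equiv1\pmod\n$ kills the classes of $w^\beta$ and of all the $x_\rho s_j$ in $Q$.

On the open set where $g\ne0$, the $\mathcal O$-submodule generated by the $s_j$ contains $w^\beta$ and is stable under the $x_\rho$. So the $s_j$ generate the sheaf defined by $\D/(\G:\hc)$ there.

The sections $\varphi(s_j)$ are obtained from $\Upsilon$ by applying the quantum connection. They are thus polynomial in $z$ and holomorphic near the large radius limit. Their determinant in the chosen basis of $H$ is homogeneous of degree zero, so it does not depend on $z$. It equals $1$ at the large radius limit. On a small enough $U$, the $\varphi(s_j)$ therefore form a basis for all $z\in\C$. A morphism that sends a generating family to a basis is an isomorphism.
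\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:C}.

\begin{rem}\label{rem:big}
For $\rho\in S$, put $y=q^{\delta_\rho}$ and write $\Psi(v_\rho)=\Psi(u)+a$ with $u\in\Bx$ and $a\in\N^A$. The computation in Lemma \ref{lem:reg}, taken at $q=0$ and $z=0$, gives $\partial_y\tau(0)=\iota^*(\bar x^a\one_u)$. These classes span $H$ as $b_\rho$ runs through $N$. For large $S$ the map $\tau$ is thus a submersion, and Theorem \ref{thm:iso}(1) presents the big ambient quantum $\mathcal D$-module. If the $v_\rho$ include the nonzero elements of $\Bx$, then $\Mres=\D/(\G:\hc)$ by Proposition \ref{prop:cyclic}.
\end{rem}

\section{Examples and counterexamples}\label{s:ex}

\subsection{The octic in the resolution of $\PP(1,1,2,2,2)$}

The fan has six rays, with relations $b_1+b_2=2b_6$ and $b_3+b_4+b_5+b_6=0$. In the nef basis,
\[
\widehat D_1=\widehat D_2=\theta_2,\qquad\widehat D_3=\widehat D_4=\widehat D_5=\theta_1,\qquad\widehat D_6=\theta_1-2\theta_2 .
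\]
The bundle $L=-K_X$ has $\widehat L=4\theta_1$. It is nef but not ample, so this classical example is not covered by \cite{MM}.

The minimal sets $G(B)$ come from $B=\varnothing$, $\{3,4,5,6\}$ and $\{1,2,3,4,5\}$. The corresponding $m_B$ are $4\theta_1$, $\theta_1^3\widehat D_6$ and $\theta_1^3\theta_2^2$. The first divides the other two, so there are two generating relations. With $\Pi=\prod_{\nu=1}^3(4\theta_1+\nu z)$, they give
\[
P_1=\theta_1^2\widehat D_6-4q_1\Pi,\qquad P_2=\theta_1^2\theta_2^2-4q_1q_2\widehat D_6\Pi .
\]
By Corollary \ref{cor:gen}(1), $\G$ is generated by $\theta_1P_1$ and $\square=\theta_2^2-q_2\widehat D_6(\widehat D_6-z)$. One checks that $P_2=\theta_1^2\square+q_2(\widehat D_6-z)P_1$. So the two classical Picard--Fuchs operators $P_1$ and $\square$ (see \cite{CK}) generate the whole annihilator of $\iota^*I$ in $\D$.

\subsection{The variety $(\PP^1)^n$ with the bundle $\mathcal O(1,\dots,1)$}

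Here $\hc=\theta_1+\dots+\theta_n$, and the primitive operators are $\square_a=\theta_a^2-q_a(\hc+z)$. For $n\ge4$, all the hypotheses of \cite{MM} hold. The conjecture in \cite[Remark 6.2]{MM} predicts that $(\G:\hc)$ is generated by the $\square_a$ and by operators $T$ with $\hc T\in\D\square_a+\D\square_b$.

\begin{prop}\label{prop:pairs}
Let $J\subsetneq\{1,\dots,n\}$ and $\G_J=\sum_{a\in J}\D\square_a$. If $\hc T\in\G_J$, then $T\in\G_J$. On the other hand, $(\G:\hc)\ne\G$. In particular, the conjecture fails for every $n\ge4$.
\end{prop}

\begin{proof}
Put $Y_a=q_a^{-1}\square_a$. A direct computation gives $Y_aY_b-Y_bY_a=z(Y_b-Y_a)$. Filter $\D$ by the order in the $\theta_a$, and let $\xi_a$ be the symbol of $\theta_a$. The symbols $q_a^{-1}\xi_a^2$ of the $Y_a$ form a regular sequence, so their relations are generated by the Koszul relations. The commutator identity lifts these to relations among the $Y_a$. Hence
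\[
\operatorname{gr}(\D/\G_J)=\C[q^{\pm1},z,\xi]/\langle\xi_a^2\mid a\in J\rangle .
\]
The symbol $\sum_a\xi_a$ of $\hc$ is monic in a variable $\xi_b$ with $b\notin J$, so it is not a zero divisor in this ring. Thus $\hc$ is injective on $\D/\G_J$.

Now let $\alpha\ne0$ be one of the generators of $\ker\ct$. This ideal is nonzero, since it contains the class of a point. The operator $P\in(\G:\hc)$ attached to $\alpha$ in Corollary \ref{cor:gen}(2) satisfies $PI\equiv\alpha\pmod\n$. Since $\G$ annihilates $I$, we have $P\notin\G$.
\end{proof}

\subsection{The remaining restrictions are needed}\label{ss:sharp}

Let $Z\subset\PP^n$ be a hypersurface of degree $a>n+1$. By \eqref{eq:move} and Theorem \ref{thm:B}, the ideal $(\G:\hc)$ is generated by
\[
\theta^n-aq\prod_{\nu=1}^{a-1}(a\theta+\nu z).
\]
This operator has order $a-1$, which exceeds $\dim H=n$. So the completion in Theorem \ref{thm:A}(3) is necessary.

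Finally, let $X$ be a small resolution of the cone in $\PP^4$ over a smooth quadric surface. Its Cox coordinates $s_0,s_1,t_0,t_1,w$ have classes $f,f,\xi-f,\xi-f,\xi$, where $\xi$ is the hyperplane class. The exceptional curve $E=\{t_0=t_1=0\}$ satisfies $f\cdot E=1$, and it is the only curve of $\xi$-degree zero. The bundle $L=2\xi-f$ is not nef. A generic section has the form
\[
w\,l(t)+s_0Q_0(t)+s_1Q_1(t),
\]
with $l$ linear and $Q_0,Q_1$ quadratic. It defines a smooth surface $Z\supset E$, and $-K_Z=\xi+f$ is ample. Adjunction gives $E^2=-1$.

On $Z$ we have $\xi^2=3$, $\xi f=2$ and $f^2=0$. The only ambient class with the same degrees as $E$ against $\xi$ and $f$ is $\frac12\xi-\frac34f$, and its square is $-\frac34$. So $[E]$ is not ambient. But $[E]$ is the coefficient of $q^{[E]}$ in the small quantum product $f\bullet f$. Thus, if $L$ is not nef, the ambient cohomology need not be stable under the quantum product, even when $Z$ is Fano.

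\end{document}
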